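\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}
\def\qed{{\hfill $\Box$ \bigskip}}
\def\pf{\noindent{\bf Proof.} }
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\EE{{\cal E}}
\def\FF{{\cal F}}
\def\eps{\varepsilon}
\def\diam{{\rm diam}}
\def\dist{{\rm dist}}

\begin{document}

\title{\Large\bf Green function estimates for killed subordinate Brownian motions by dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kim, Song and Vondra\v{c}ek obtained sharp two-sided estimates for the Green function of $-\phi(-\Delta)$ in a bounded $C^{1,1}$ open set, when $\phi$ is a complete Bernstein function comparable at infinity to a regularly varying function. We give a short proof of their theorem. The boundary decay rate $\phi(\delta^{-2})^{-1/2}$ is found by comparing the energies of a minimizer and of a small dilation of it. The proof uses no fluctuation theory, no computation with barriers, no Harnack or boundary Harnack inequality, and no Dirichlet heat kernel estimate. It applies to Bernstein functions with weak scaling at infinity and does not require transience.
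\end{abstract}

\section{Introduction}

Sharp estimates for the Green function of a symmetric stable process in a bounded $C^{1,1}$ domain go back to Chen and Song \cite{CS} and Kulczycki \cite{Ku}, who started from the explicit formulae for the ball. Such formulae are not available for a general subordinate Brownian motion. For a large class of these processes the estimates were established by Kim, Song and Vondra\v{c}ek \cite[Theorem 1.1]{KSV}. They construct a harmonic function on the half-space from the renewal function of the ladder height process, bend it along $\partial D$, and estimate the generator on the result. This gives the decay rate, which they insert into Green function estimates derived from the boundary Harnack principle.

The theorem has since been extended in \cite{KM} and, by way of Dirichlet heat kernels, in \cite{BGR2, CKS2, GKK}. The most economical route that we know is that of Bogdan, Grzywny and Ryznar \cite{BGR2, BGR3}. It dispenses with the boundary Harnack principle and reduces the geometry to a ball and its complement. It still needs the renewal function, a Harnack-type property of its derivative, and estimates of Dynkin's operator on curved barriers. Recent work on operators of order $2s$ also begins with a solution on the half-line. This solution is constructed through a free boundary problem in \cite{RW}, and from the one-dimensional exit time estimates of fluctuation theory in \cite{GR}. The aim of this paper is to prove the theorem of \cite{KSV} without solving any problem on the half-line.

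Let $d\ge1$, and let $W$ be a Brownian motion in $\R^d$ with generator $\Delta$. Let $S$ be an independent subordinator (without killing) with Laplace exponent $\phi$. The process $X_t:=W_{S_t}$ has characteristic exponent $\phi(|\xi|^2)$. For an open set $D$ we write $\tau_D$ for the first exit time of $X$ from $D$, $G_D$ for the Green function of $X$ in $D$, and $\delta_D(x):=\dist(x,D^c)$. Our hypothesis on $\phi$ is the following.

\medskip\noindent
{\bf Assumption (H):} There are $K\ge1$ and $0<a\le b<1\wedge\frac d2$ such that
$$
K^{-1}t^{a}\le\frac{\phi(t\lambda)}{\phi(\lambda)}\le Kt^{b},\qquad t,\lambda\ge1 .
$$

For $d\ge2$, we call $D$ a $C^{1,1}$ open set with characteristics $(R,\Lambda)$ if each $Q\in\partial D$ is the origin of an orthonormal coordinate system in which
$$
D\cap B(Q,R)=\{(\tilde y,y_d)\in B(0,R):y_d>\psi(\tilde y)\},
$$
where $\psi(0)=0$, $\nabla\psi(0)=0$, and both $|\nabla\psi|$ and the Lipschitz constant of $\nabla \psi$ are at most $\Lambda$. For $d=1$ we mean a union of open intervals whose lengths and mutual distances are at least $R$. The set $D$ need not be connected. Put
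$$
V(r):=\phi(r^{-2})^{-1/2},\qquad r>0 .
$$
In \cite{KSV} the letter $V$ denotes the renewal function. Here it is only an abbreviation.

\begin{thm}\label{t:main}
Suppose that $\phi$ satisfies {\bf (H)} and that $D\subset\R^d$ is a bounded $C^{1,1}$ open set with characteristics $(R,\Lambda)$. Then for all distinct $x,y\in D$,
\begin{equation}\label{e:main}
G_D(x,y)\asymp\left(1\wedge\frac{V(\delta_D(x))V(\delta_D(y))}{V(|x-y|)^2}\right)\frac{V(|x-y|)^2}{|x-y|^d},
\end{equation}
with constants depending only on $d,a,b,K,R,\Lambda$ and $\diam(D)$.
\end{thm}

The next statement is \cite[Theorem 1.1]{KSV} with two of its hypotheses omitted: that $\phi$ be a complete Bernstein function, and the condition ensuring transience when $d\le2$. As in \cite{KSV}, local boundedness of $\ell$ is understood as boundedness away from $0$ and $\infty$ on compact subsets of $(0,\infty)$.

\begin{corollary}\label{c:main}
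Let $\alpha\in(0,2\wedge d)$, and let $\ell:(0,\infty)\to(0,\infty)$ be measurable, locally bounded and slowly varying at infinity. Suppose that $\phi(\lambda)\asymp\lambda^{\alpha/2}\ell(\lambda)$ for $\lambda\ge1$. If $D$ is as in Theorem \ref{t:main}, then for all distinct $x,y\in D$,
$$
G_D(x,y)\asymp\left(1\wedge\frac{(\delta_D(x)\delta_D(y))^{\alpha/2}\,\ell(|x-y|^{-2})}{\sqrt{\ell(\delta_D(x)^{-2})\,\ell(\delta_D(y)^{-2})}\;|x-y|^{\alpha}}\right)\frac1{\ell(|x-y|^{-2})\,|x-y|^{d-\alpha}} .
$$
The constants depend only on $d,\alpha,\ell,R,\Lambda,\diam(D)$ and the constants in the comparison assumed for $\phi$.
\end{corollary}

Estimates of this generality are known from the papers cited above, so our contribution is the proof. We do not treat the results of \cite{KSV} on $\kappa$-fat sets.

Here is the idea. Dilate the equilibrium potential $g$ of a ball of radius $r$ so that the radius grows by $2h$. Since $\phi$ is increasing, the energy grows by at most a constant times $hr^{d-1}\phi(r^{-2})$. Since $g$ is a minimizer, this growth equals the energy of the difference of the two functions. The jumps from the added shell into the ball contribute to that energy at least a constant times $hr^{d-1}\phi(h^{-2})q^2$, where $q$ is the value of $1-g$ at distance $h$ from the ball. Hence $q\le cV(h)/V(r)$. The square root in $V$, which is usually supplied by the Wiener--Hopf factorization, appears here because the energy is quadratic. The matching lower bound comes from dilating a truncation of the mean exit time from a ball.

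Comparing a minimizer with a deformed copy of itself is the method of Savar\'e \cite{Sav}, carried over to the fractional Laplacian by Borthagaray and Nochetto \cite{BN}. There it gives Besov regularity. Our two comparisons can also be seen as finite-difference versions of the Pohozaev and Hadamard formulae \cite{RS, DFW}, whose proofs take the boundary behaviour as an input. We have not seen them used to derive the pointwise decay rate. The other ingredients are familiar. The estimates of Section 2 are known (see \cite{BGR1, BGR3, KSV2, Pr}), and we include their short proofs. The exit time estimates of Section 3 are of the form found in \cite{BGR3}, as is the reduction to tangent balls. Section 4 adapts to Green functions a decomposition that is standard for Dirichlet heat kernels \cite{BGR2, CKS1}, and applies it twice, as in \cite{KK}.

Section 2 contains estimates that do not involve the boundary, together with the textbook facts that we use without proof. The two dilation arguments are in Section 3. Theorem \ref{t:main} and Corollary \ref{c:main} are proved in Section 4.

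We write $B_r:=B(0,r)$. Throughout, $M\ge1$ is an arbitrary upper bound for the radii considered. The letter $c$ denotes a positive constant that may change at each occurrence and depends only on $d,a,b,K,M$, and also on $R,\Lambda$ when the $C^{1,1}$ property is used. The relation $f\asymp g$ means $c^{-1}g\le f\le cg$. Since $M$ is arbitrary, an estimate proved for radii up to $M$ may be used for radii up to a fixed multiple of $M$.

\section{Preliminaries}

Replacing $\phi$ by $\phi/\phi(1)$ multiplies both sides of \eqref{e:main} by $\phi(1)$. We therefore assume, until the proof of Corollary \ref{c:main}, that $\phi(1)=V(1)=1$. Since $\phi$ is increasing and concave,
\begin{equation}\label{e:doub}
V(r)\le V(s)\le (s/r)V(r),\qquad 0<r\le s .
\end{equation}
We use this without comment to discard constant factors in the argument of $V$. By {\bf (H)} and \eqref{e:doub},
\begin{equation}\label{e:scal}
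c^{-1}(s/r)^a\le V(s)/V(r)\le c(s/r)^b,\qquad 0<r\le s\le M .
\end{equation}
As $a>0$ and $2b<d$, it follows that for $0<r\le s\le M$,
\begin{equation}\label{e:int}
\int_0^r\frac{V(t)}{t}\,dt\le cV(r),\qquad
\int_r^M\frac{dt}{tV(t)}\le\frac c{V(r)},\qquad
\frac{V(s)^2}{s^d}\le c\,\frac{V(r)^2}{r^d}.
\end{equation}

Because $b<1$, the subordinator has no drift. Thus $\phi(\lambda)=\int_0^\infty(1-e^{-\lambda s})\,\mu(ds)$, and $X$ is a pure jump process with L\'evy density $j(|z|)$, where
$$
j(r):=\int_0^\infty(4\pi s)^{-d/2}e^{-r^2/(4s)}\,\mu(ds).
$$
The function $j$ is decreasing. The density $p_t$ of $X_t-X_0$ is also a mixture of Gaussian densities, so it is radial and radially decreasing.

\begin{lemma}\label{l:j}
For $0<r\le M$,
\begin{equation}\label{e:j}
\int_{\R^d}\Big(1\wedge\frac{|z|^2}{r^2}\Big)j(|z|)\,dz\le\frac{c}{V(r)^2}
\qquad\text{and}\qquad
j(r)\asymp\frac1{r^dV(r)^2}.
\end{equation}
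\end{lemma}

\pf We use the inequalities $\frac12(1\wedge t)\le1-e^{-t}\le1\wedge t$. Since $\E_0|W_s|^2=2ds$, the integral in \eqref{e:j} is at most $\int_0^\infty(1\wedge 2dsr^{-2})\,\mu(ds)\le4d\,\phi(r^{-2})$. Restricting that integral to $B_r\setminus B_{r/2}$ gives the upper bound for $j(r)$.

For the lower bound, let $\eps\in(0,1)$, $\lambda\ge1/\eps$ and $J:=[\eps/\lambda,1/(\eps\lambda)]$. For $s\notin J$ we have $1-e^{-\lambda s}\le2\eps(1-e^{-\lambda s/\eps})+2(1-e^{-\eps\lambda s})$. Hence, by {\bf (H)},
$$
\phi(\lambda)\le\mu(J)+2\eps\phi(\lambda/\eps)+2\phi(\eps\lambda)\le\mu(J)+2K(\eps^{1-b}+\eps^a)\phi(\lambda).
$$
Fix $\eps$ so that $2K(\eps^{1-b}+\eps^a)\le\frac12$, and take $\lambda=M^2/(\eps r^2)$. Then $s\asymp r^2$ on $J$, so $j(r)\ge cr^{-d}\mu(J)\ge cr^{-d}\phi(\lambda)\ge cr^{-d}\phi(r^{-2})$. \qed

\begin{lemma}\label{l:exit}
Let $U$ be a bounded open set, $x\in U$ and $0<r\le M$.
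\begin{itemize}
\item[\rm(a)] If $\diam(U)\le r$, then $\E_x\tau_U\le cV(r)^2$.
\item[\rm(b)] $\P_x(|X_{\tau_U}-x|\ge r)\le cV(r)^{-2}\,\E_x\tau_U$. In particular, $\E_x\tau_{B(x,r)}\ge cV(r)^2$.
\end{itemize}
\end{lemma}

\pf (a) The process has left $U$ by the time of its first jump longer than $r$. This time is exponential with rate $\int_{|z|>r}j(|z|)\,dz\ge cr^dj(2r)\ge cV(r)^{-2}$.

(b) Let $f(y):=e^{-|y-x|^2/r^2}$. The generator of $X$ acts on $f$ by
$$
Lf(y)=\frac12\int\big(f(y+z)+f(y-z)-2f(y)\big)j(|z|)\,dz .
$$
The second difference is at most $c(1\wedge|z|^2r^{-2})$ in absolute value, so $|Lf|\le cV(r)^{-2}$ by \eqref{e:j}. Dynkin's formula gives $\E_x[1-f(X_{\tau_U})]\le cV(r)^{-2}\E_x\tau_U$, and $1-f\ge1-e^{-1}$ outside $B(x,r)$. \qed

Let $D$ be a bounded open set. Recall that $G_D(x,y)=\int_0^\infty p_D(t,x,y)\,dt$, where the transition density $p_D$ of the killed process is symmetric and satisfies $p_D(t,x,y)\le p_t(x-y)$. If $U\subset D$ is open, $x\in U$ and $y\in D\setminus\overline U$, then by the strong Markov property
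\begin{equation}\label{e:harm}
G_D(x,y)=\E_x\big[G_D(X_{\tau_U},y);\,X_{\tau_U}\in D\big].
\end{equation}
If $f\ge0$ is supported at a positive distance from $U$, the Ikeda--Watanabe formula \cite{IW} states that
\begin{equation}\label{e:IW}
\E_xf(X_{\tau_U})=\E_x\int_0^{\tau_U}\!\!\int_{\R^d} f(z)\,j(|z-X_t|)\,dz\,dt .
\end{equation}

\begin{lemma}\label{l:G}
If $D$ is open and $\diam(D)\le M$, then $G_D(x,y)\le cV(|x-y|)^2|x-y|^{-d}$ for all distinct $x,y\in D$.
\end{lemma}

\pf Put $r:=|x-y|$. By radial monotonicity and the Fourier transform,
$$
r^dp_t(x-y)\le c\int e^{-|z|^2/(4r^2)}p_t(z)\,dz=c\int e^{-|\xi|^2}e^{-t\phi(|\xi|^2/r^2)}\,d\xi .
$$
By \eqref{e:scal},
$$
\int_0^1e^{-t\phi(|\xi|^2/r^2)}\,dt\le V\big(1\wedge (r/|\xi|)\big)^2\le cV(r)^2(1\vee|\xi|^{-2b}).
$$
Since $2b<d$, this gives $\int_0^1p_t(x-y)\,dt\le cV(r)^2r^{-d}$.

For $t>1$ we have $p_D(t,x,y)\le p_1(0)\,\P_x(\tau_D>t-1)$, and $p_1(0)\le\int e^{-\phi(|\xi|^2)}d\xi\le c$ by {\bf (H)}. Hence Lemma \ref{l:exit}(a) and \eqref{e:int} give
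$\int_1^\infty p_D(t,x,y)\,dt\le cV(M)^2\le cV(r)^2r^{-d}$. \qed

The Dirichlet form of $X$ is
$$
\EE(f,f)=\frac12\iint(f(y)-f(z))^2j(|y-z|)\,dy\,dz=(2\pi)^{-d}\int\phi(|\xi|^2)|\hat f(\xi)|^2\,d\xi ,
$$
with domain $\FF:=\{f\in L^2(\R^d):\EE(f,f)<\infty\}$. We write $\EE(f):=\EE(f,f)$ and $\EE_\beta(f,g):=\EE(f,g)+\beta\int fg$. By \eqref{e:j}, $\FF$ is stable under multiplication by bounded Lipschitz functions. For $\gamma>0$ put $f_\gamma(x):=f(x/\gamma)$. Since $\phi$ is increasing,
\begin{equation}\label{e:dil}
\EE(f_\gamma)=\gamma^d(2\pi)^{-d}\int\phi(|\xi|^2/\gamma^{2})|\hat f(\xi)|^2\,d\xi\le\gamma^d\EE(f),\qquad\gamma\ge1 .
\end{equation}

We need two classical variational characterizations, for an open ball $B$ only. Let $\sigma_B$ be the first hitting time of $B$.

\begin{itemize}
\item[\bf(V1)] For $\beta>0$, the function $g(x):=\E_xe^{-\beta\sigma_B}$ belongs to $\FF$, equals $1$ on $B$, and minimizes $\EE_\beta(f,f)$ among all $f\in\FF$ with $f\ge1$ a.e.\ on $B$ \cite[Sections 2.1 and 4.2]{FOT}.
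\item[\bf(V2)] Let $\FF_B$ be the closure of $C_c^\infty(B)$ in $(\FF,\EE_1)$. The function $u(x):=\E_x\tau_B$, set equal to $0$ outside $B$, belongs to $\FF_B$, and $\EE(u,f)=\int f$ for all $f\in\FF_B$ \cite[Section 4.4]{FOT}.
\end{itemize}
Note that $\FF_{B_r}$ consists of all $f\in\FF$ that vanish a.e.\ outside $B_r$. Indeed, for such $f$ the Fourier formula shows that $f_\gamma\to f$ in $\FF$ as $\gamma\uparrow1$, and $f_\gamma$ can be mollified within $B_r$.

The last lemma of this section will turn integral bounds into pointwise ones. Its proof is the reflection coupling \cite{LR}, applied to subordinate Brownian motions as in \cite{BSW}.

\begin{lemma}\label{l:mono}
For $B=B_r$, the functions $g$ and $u$ in {\bf (V1)} and {\bf (V2)} are nonincreasing functions of $|x|$.
\end{lemma}

\pf Let $x\neq y$ with $|x|\le|y|$, and let $H$ be the hyperplane bisecting the segment $[x,y]$. Start $W$ at $x$. Let $W'$ be the mirror image of $W$ in $H$ until $W$ hits $H$, and let $W'=W$ afterwards. Then $W'$ is a Brownian motion started at $y$. The origin lies in the closed half-space bounded by $H$ that contains $x$, so $|W_t|\le|W'_t|$ for all $t$. Subordinate both by the same $S$. Then the process started at $x$ enters $B_r$ no later, and leaves $B_r$ no earlier, than the process started at $y$. \qed

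\section{Exit time estimates near the boundary}

We begin outside a ball.

\begin{prop}\label{p:out}
Let $0<h\le r\le M$, $\beta:=V(r)^{-2}$ and $g(x):=\E_xe^{-\beta\sigma_{B_r}}$. Then
$$
1-g(x)\le c\,\frac{V(h)}{V(r)},\qquad |x|\le r+h .
$$
\end{prop}

\pf Taking $f(y)=1\wedge(2-|y|/r)^+$ in {\bf (V1)} and using \eqref{e:j}, we get $\EE_\beta(g,g)\le cr^dV(r)^{-2}$.

Let $\gamma:=1+2h/r$ and $w:=g_\gamma-g$. Since $w=0$ on $B_r$, the function $g+tw$ is admissible in {\bf (V1)} for every real $t$. Hence $\EE_\beta(g,w)=0$. By \eqref{e:dil},
\begin{equation}\label{e:w1}
\EE(w)\le\EE_\beta(w,w)=\EE_\beta(g_\gamma,g_\gamma)-\EE_\beta(g,g)\le(\gamma^d-1)\EE_\beta(g,g)\le c\,\frac{hr^{d-1}}{V(r)^2}.
\end{equation}

On the shell $A:=\{y:r+h<|y|<r+2h\}$ we have $g_\gamma=1$, so $w=1-g\ge1-g(x)\ge0$ there by Lemma \ref{l:mono}. For each $y\in A$, the set $B_r\cap B(y,4h)$ contains a ball of radius $h$. Using again that $w=0$ on $B_r$, and then \eqref{e:j}, we obtain
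\begin{equation}\label{e:w2}
\EE(w)\ge\int_Aw(y)^2\int_{B_r}j(|y-z|)\,dz\,dy\ge c\,|A|\,(1-g(x))^2h^dj(4h)\ge c\,\frac{hr^{d-1}}{V(h)^2}\,(1-g(x))^2 .
\end{equation}
Now compare \eqref{e:w1} with \eqref{e:w2}. \qed

\begin{corollary}\label{c:up}
Let $0<r\le s\le M$. Let $U$ be an open set with $\diam(U)\le s$ that is disjoint from an open ball $B$ of radius $r$. Then
$$
\E_x\tau_U\le c\,V(s)^2\,\frac{V(\dist(x,B))}{V(r)},\qquad x\in U .
$$
\end{corollary}

\pf By Lemma \ref{l:exit}(a) we may assume that $\dist(x,B)\le r$, and by translation that $B=B_r$. Let $\beta$ and $g$ be as in Proposition \ref{p:out}. We have
$$
\tau_U=\int_0^{\tau_U}e^{-\beta t}\big(1+\beta(\tau_U-t)\big)\,dt\qquad\text{and}\qquad\tau_U\le\sigma_B .
$$
The Markov property at time $t$ and Lemma \ref{l:exit}(a) therefore give
$$
\E_x\tau_U\le\big(1+c\beta V(s)^2\big)\,\E_x\int_0^{\sigma_B}e^{-\beta t}\,dt=\big(V(r)^2+cV(s)^2\big)(1-g(x)).
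$$
Apply Proposition \ref{p:out} with $h=\dist(x,B)$. \qed

Next we work inside a ball.

\begin{prop}\label{p:in}
For $0<r\le M$ and $x\in B_r$, we have $\E_x\tau_{B_r}\ge cV(r)V(r-|x|)$.
\end{prop}

\pf Let $u$ be the function in {\bf (V2)} for $B=B_r$, and let $T:=\int u$. By Lemma \ref{l:exit}(b), $u\ge cV(r)^2$ on $B_{r/2}$, so $T\ge cr^dV(r)^2$. By {\bf (V2)},
$$
I(f):=2\int f-\EE(f)=T-\EE(u-f),\qquad f\in\FF_{B_r}.
$$
Put
$$
h:=r-|x|,\qquad\gamma:=\frac r{r-h/2},\qquad\eta(y):=1\wedge\frac{2(|y|-|x|)^+}{h},\qquad v:=(1-\eta)u .
$$
The function $v$ vanishes outside $B_{r/\gamma}$, so $v_\gamma\in\FF_{B_r}$. By \eqref{e:dil},
$$
T\ge I(v_\gamma)\ge\gamma^dI(v)=\gamma^d\big(T-\EE(\eta u)\big).
$$
Since $1-\gamma^{-d}\ge1-\gamma^{-1}=h/(2r)$, this yields
\begin{equation}\label{e:u1}
\EE(\eta u)\ge c\,hr^{d-1}V(r)^2 .
\end{equation}

To bound $\EE(\eta u)$ from above we use the IMS localization formula
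$$
\EE(\eta u)=\EE(u,\eta^2u)+\frac12\iint u(y)u(z)(\eta(y)-\eta(z))^2j(|y-z|)\,dy\,dz ,
$$
which is checked by expanding the integrands. Let $A:=\{y:|x|\le|y|<r\}$. By {\bf (V2)}, the first term equals $\int\eta^2u\le\int_Au$. The integrand of the second term vanishes unless $y,z\in B_r$ and at least one of them is in $A$. By symmetry,
\begin{equation}\label{e:u2}
\EE(\eta u)\le\int_Au(y)\left(1+4\int_{B_r}u(z)\Big(1\wedge\frac{|y-z|^2}{h^2}\Big)j(|y-z|)\,dz\right)dy .
\end{equation}
Apply Corollary \ref{c:up} to $U=B_r$ and an externally tangent ball of radius $r$. For $y\in A$ and $z\in B_r$ we get
$$
u(z)\le cV(r)V(r-|z|)\le cV(r)V(h\vee|y-z|).
$$
We split the inner integral in \eqref{e:u2} at $|y-z|=h$. By \eqref{e:j} and \eqref{e:int}, it is at most
$$
cV(r)\left(\frac{V(h)}{V(h)^2}+\int_h^{2r}\frac{dt}{tV(t)}\right)\le c\,\frac{V(r)}{V(h)} .
$$
Moreover, $1\le V(r)/V(h)$, $|A|\le chr^{d-1}$, and $u\le u(x)$ on $A$ by Lemma \ref{l:mono}. Therefore
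$$
\EE(\eta u)\le c\,hr^{d-1}\,u(x)\,\frac{V(r)}{V(h)} .
$$
Together with \eqref{e:u1}, this gives $u(x)\ge cV(r)V(h)$. \qed

From now on $D$ is a bounded $C^{1,1}$ open set with characteristics $(R,\Lambda)$, and $M:=1\vee\diam(D)$. Put $R_0:=(R/2)\wedge\Lambda^{-1}$, or $R_0:=R/2$ if $d=1$. In local coordinates $|\psi(\tilde y)|\le\Lambda|\tilde y|^2/2$. Hence for each $Q\in\partial D$ and $\rho\le R_0$ there are open balls $B'\subset D$ and $B''\subset D^c$ of radius $\rho$ with $Q\in\partial B'\cap\partial B''$. This is the only property of $\partial D$ that we use.

\begin{thm}\label{t:exit}
For $x\in D$ and $0<r\le M$,
$$
\E_x\tau_{D\cap B(x,r)}\asymp V(r)\,V(\delta_D(x)\wedge r).
$$
\end{thm}

\pf Let $U:=D\cap B(x,r)$ and $\rho:=(r/2)\wedge R_0$, so that $\rho\asymp r$. If $\delta_D(x)\ge\rho$, then $B(x,\rho)\subset U$, and both sides are comparable to $V(r)^2$ by Lemma \ref{l:exit}.

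Suppose that $\delta_D(x)<\rho$. Take $Q\in\partial D$ nearest to $x$, and let $B',B''$ be the balls of radius $\rho$ at $Q$. Both $B'$ and $B(x,\delta_D(x))$ are externally tangent to $B''$ at $Q$, so $x$ lies on the segment from $Q$ to the centre of $B'$. Thus
$$
B'\subset U,\qquad U\cap B''=\emptyset,\qquad\delta_{B'}(x)=\dist(x,B'')=\delta_D(x).
$$
Proposition \ref{p:in} for $B'$ gives the lower bound. Corollary \ref{c:up} with $B=B''$ and $s=2r$ gives the upper bound. \qed

\section{Green function estimates on bounded $C^{1,1}$ open sets}

\noindent{\bf Proof of Theorem \ref{t:main}.}
Let $x,y\in D$ be distinct. Write $r:=|x-y|$, $\delta_x:=\delta_D(x)$ and $\delta_y:=\delta_D(y)$. We will show that
\begin{equation}\label{e:prod}
G_D(x,y)\asymp r^{-d}\,V(\delta_x\wedge r)\,V(\delta_y\wedge r).
\end{equation}
This is equivalent to \eqref{e:main}. To see this, assume $\delta_x\le\delta_y$ and put $s_x:=V(\delta_x)/V(r)$ and $s_y:=V(\delta_y)/V(r)$. Since $\delta_y\le\delta_x+r$, \eqref{e:doub} gives $s_x\le s_y\le2(1\vee s_x)$. It follows that
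$$
(1\wedge s_x)(1\wedge s_y)\le1\wedge s_xs_y\le2(1\wedge s_x)(1\wedge s_y),
$$
which is the claimed equivalence.

Let $U:=D\cap B(x,r/4)$ and $U':=D\cap B(y,r/4)$. By \eqref{e:harm},
$$
G_D(x,y)=\E_x\big[G_D(X_{\tau_U},y);X_{\tau_U}\in U'\big]+\E_x\big[G_D(X_{\tau_U},y);X_{\tau_U}\in D\setminus U'\big]=:I_1+I_2 .
$$
The distance from a point of $U$ to a point of $U'$ lies between $r/2$ and $3r/2$. So \eqref{e:IW}, \eqref{e:j} and Theorem \ref{t:exit} give
\begin{equation}\label{e:I1}
I_1\asymp\frac{\E_x\tau_U}{r^dV(r)^2}\int_{U'}G_D(z,y)\,dz\asymp\frac{V(\delta_x\wedge r)}{r^d\,V(r)}\int_{U'}G_D(z,y)\,dz .
\end{equation}
If $X_{\tau_U}\in D$, then $|X_{\tau_U}-x|\ge r/4$. So Lemma \ref{l:exit}(b) and Theorem \ref{t:exit} give
\begin{equation}\label{e:I2}
0\le I_2\le c\,\frac{V(\delta_x\wedge r)}{V(r)}\,\sup_{z\in D\setminus U'}G_D(z,y).
\end{equation}

\medskip\noindent{\it Lower bound.} By the symmetry of $G_D$ and Theorem \ref{t:exit},
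$$
\int_{U'}G_D(z,y)\,dz\ge\E_y\tau_{U'}\ge cV(r)V(\delta_y\wedge r).
$$
Inserting this in \eqref{e:I1} proves the lower bound in \eqref{e:prod}.

\medskip\noindent{\it Upper bound.} Fix $y$, and suppose that for some $\theta\in(0,\infty]$,
\begin{equation}\label{e:hyp}
G_D(z,y)\le c\,\frac{V(\theta\wedge|z-y|)\,V(|z-y|)}{|z-y|^{d}},\qquad z\in D\setminus\{y\}.
\end{equation}
By the first inequality in \eqref{e:int},
$$
\int_{U'}G_D(z,y)\,dz\le cV(\theta\wedge r)\int_0^r\frac{V(t)}t\,dt\le cV(\theta\wedge r)V(r).
$$
The ratio $V(\theta\wedge t)/V(t)$ is nonincreasing in $t$. Hence, by the last inequality in \eqref{e:int},
$$
\sup_{z\in D\setminus U'}G_D(z,y)\le c\sup_{r/4\le t\le M}\frac{V(\theta\wedge t)}{V(t)}\,\frac{V(t)^2}{t^d}\le c\,\frac{V(\theta\wedge r)V(r)}{r^d}.
$$
Inserting these two bounds in \eqref{e:I1} and \eqref{e:I2}, we find that \eqref{e:hyp} implies
\begin{equation}\label{e:con}
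G_D(x,y)\le c\,\frac{V(\delta_x\wedge|x-y|)\,V(\theta\wedge|x-y|)}{|x-y|^d},\qquad x\in D\setminus\{y\},
\end{equation}
with a constant independent of $\theta$ and $y$.

By Lemma \ref{l:G}, \eqref{e:hyp} holds with $\theta=\infty$ for every $y\in D$. So \eqref{e:con} holds with $\theta=\infty$ for all distinct $x,y\in D$. By the symmetry of $G_D$, that statement is exactly \eqref{e:hyp} with $\theta=\delta_y$. Hence \eqref{e:con} holds with $\theta=\delta_y$, which is the upper bound in \eqref{e:prod}. \qed

\noindent{\bf Proof of Corollary \ref{c:main}.}
Choose $a$ and $b$ with $0<a<\alpha/2<b<1\wedge\frac d2$. By Potter's theorem \cite[Theorem 1.5.6]{BGT} and the local boundedness of $\ell$, for each $\eps>0$ there is $C=C(\ell,\eps)$ such that
$$
C^{-1}t^{-\eps}\le\ell(t\lambda)/\ell(\lambda)\le Ct^\eps,\qquad t,\lambda\ge1 .
$$
Hence $\phi$ satisfies {\bf (H)}. We also have $V(r)^2\asymp r^\alpha/\ell(r^{-2})$ for $0<r\le M$. For $r\le1$ this is the hypothesis, and for $1\le r\le M$ it follows from \eqref{e:doub} and the local boundedness of $\ell$. Substituting this in \eqref{e:main} completes the proof. \qed

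\end{document}
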